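\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\arsinh}{arsinh}

\title{\sc Boundary value problems for the stationary axisymmetric Einstein equations: all solutions of the rotating disk problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

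\begin{document}
\maketitle

\begin{abstract}
\noindent
The field of a rigidly rotating disk solves the Ernst equation with a constant value of the corotating potential on the disk. Lenells and Fokas showed that this boundary value problem is linearizable and recovered the disks of Neugebauer and Meinel, whose radius, angular velocity and boundary value obey one relation. Here we determine all solutions for arbitrary positive values of these three parameters, allowing ergoregions and an unbounded gradient at the rim. The solutions are explicit, and they correspond one-to-one to the roots of a single scalar equation. A solution always exists, and there are only finitely many. The solution is unique for slow rotation, but some data admit at least three. At most one solution has a bounded gradient, which yields a uniqueness theorem for the Neugebauer-Meinel disks. We also show that the boundary condition for two counter-rotating streams of dust is linearizable, and we prove the classification in this generality.
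\end{abstract}

\tableofcontents

\section{Introduction}
A stationary axisymmetric vacuum spacetime with line element
$$ds^2=e^{-2U}\big(e^{2\kappa}(d\rho^2+d\zeta^2)+\rho^2d\varphi^2\big)-e^{2U}(dt+a\,d\varphi)^2$$
is determined by its Ernst potential $f=e^{2U}+ib$, where $a_\rho=\rho e^{-4U}b_\zeta$ and $a_\zeta=-\rho e^{-4U}b_\rho$. This potential obeys the integrable equation
\begin{equation}\label{ernst}
(\re f)\Big(f_{\rho\rho}+f_{\zeta\zeta}+\frac1\rho f_\rho\Big)=f_\rho^2+f_\zeta^2 .
\end{equation}

Lenells and Fokas \cite{LF} applied the unified method of \cite{F} to (\ref{ernst}) in the exterior $\D=\{\rho>0\}\setminus\{\zeta=0,\ \rho\le\rho_0\}$ of a disk. Their main example, called (A), is the boundary value problem (BVP) in which the Ernst potential of a frame rotating with angular velocity $\Omega$ equals a constant $c$ on the disk. Assuming that a solution without ergoregions exists, they reduced (A) to Riemann-Hilbert (RH) problems. The jump matrix still contains the unknown value of $b$ at the center of the disk. This leaves open for which data $(\rho_0,\Omega,c)$ a solution exists, and how many solutions there are.

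Here we answer these questions, for a more general boundary condition. In order to include ergoregions, we take as the unknown the matrix
$$G=\mat{-g_{t\varphi}}{-g_{tt}}{g_{\varphi\varphi}}{g_{t\varphi}},\qquad G^2=\rho^2I .$$
The Einstein equations for $G$ state that the right-hand side of
\begin{equation}\label{H}
dH=dG+\frac i\rho\,G\,(G_\zeta\,d\rho-G_\rho\,d\zeta)
\end{equation}
is closed. This defines $H$, with $\re H=G$, up to an imaginary constant, and $f=H_{12}$. Let $\D_+=\{\rho\ge0,\ \zeta\ge0\}$, $z=(\rho,\zeta)$ and $\xi=\zeta+i\rho$, so that the rim of the disk is $\xi=i\rho_0$. Given $\rho_0>0$, $c>0$ and $0<\Omega\le\omega$, we put
$$C=\mat{\Omega}{-\omega^2}{1}{-\Omega}$$
and consider the following BVP.

\begin{enumerate}
\item[(A$'$)] Find a real, traceless, continuous matrix $G$ on $\D_+$ with $G^2=\rho^2I$ such that:
\begin{itemize}
\item[($i$)] Away from the rim, $G$ is a smooth function of $(\rho^2,\zeta)$ up to the boundary, and it satisfies the Einstein equations.
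\item[($ii$)] $G_\zeta(\rho,0)=0$ for $\rho>\rho_0$ (equatorial symmetry).
\item[($iii$)] $f\to1$ and $\nabla f=O(|\xi|^{-2})$ as $\xi\to\infty$ (asymptotic flatness).
\item[($iv$)] $G_{11}=G_{21}=0$ and $G_{12}>0$ for $\rho=0$ (regular axis).
\item[($v$)] $\tr(CG)=c$ and $\tr(CH_\rho)=0$ for $\zeta=0$, $\rho<\rho_0$ (condition on the disk).
\item[($vi$)] $\nabla G=O(|\xi-i\rho_0|^{\theta-1})$ at the rim, for some $\theta\in(0,1)$.
\end{itemize}
\end{enumerate}
For $\omega=\Omega$ the function $\tr(CH)$ is the corotating Ernst potential, and (A$'$) is problem (A) with its regularity requirements made precise. In general, $\tr(CH)$ is the mean, with weights $\frac12(1\pm\Omega/\omega)$, of the potentials of the two frames with angular velocities $\pm\omega$. Then ($v$) is the condition for two counter-rotating streams of dust with constant angular velocity and constant relative density \cite[Eqs.~(23), (29)]{K}. We prove the following in Theorems \ref{main} and \ref{rigid}.
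\begin{itemize}
\item The solutions of (A$'$) correspond one-to-one to the real numbers $\tau$ satisfying the explicit scalar condition (\ref{root}). They are given by hyperelliptic functions of genus two.
\item For all data there is at least one solution, and there are finitely many. At most one has a bounded gradient.
\item Problem (A) has exactly one solution if $\mu=2\Omega^2\rho_0^2/c$ is small. It has at least three if $\mu\ge\mu_0$ and $c$ is small, where $\mu_0$ is the ultrarelativistic value of Neugebauer and Meinel.
\item For each $\rho_0>0$ and $c\in(0,1)$, problem (A) has a solution with bounded gradient for exactly one $\Omega>0$. For $c\ge1$ it has none.
\end{itemize}

Problem (A) goes back to Bardeen and Wagoner \cite{BW}. Its solution with a nonsingular rim, which requires a relation between $\rho_0$, $\Omega$ and $c$, was found by Neugebauer and Meinel \cite{NM}. That solution is known to be regular for $\mu<\mu_0=4.62966\ldots$ and to develop singular rings beyond this value \cite{MAKNP,NKM}. Klein and Richter \cite{KR} found its counter-rotating analog by searching within the hyperelliptic class of \cite{Kor,MN96}, and its regularity up to the ultrarelativistic limit is the subject of \cite[Theorem 7.3]{K}. These families are the case $\tau=\rho_0^2$ below, and we do not claim them as new. The new results are the completeness of the list of solutions, the regularity criterion for every $\tau$, and the existence, uniqueness and nonuniqueness statements which follow. A disk with a central black hole is treated in \cite{L}, the Neumann problem in \cite{LP}, and Dirichlet problems for extended bodies in \cite{AKMN}.

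\subsection{Organization of the paper}
Section \ref{laxsec} introduces the Lax pair and shows that ($v$) is linearizable. In section \ref{directsec} we find the axis values of an arbitrary solution. Section \ref{inversesec} constructs a spacetime from these values, and section \ref{ringsec} decides when it is free of singular rings. The main theorems are in section \ref{mainsec}. The computations with Abelian integrals are collected in appendix \ref{app}.

\section{The Lax pair}\label{laxsec}
Let $\sigma_1,\sigma_3$ be the Pauli matrices and let $\epsilon=\sigma_3\sigma_1$. Scalars are identified with multiples of $I$. Traceless $2\times2$ matrices satisfy $XX'+X'X=\tr(XX')$ and $\epsilon X\epsilon=X^T$. For a function of the spectral parameter $k$ we write $X^*(k)=\overline{X(\bar k)}$, without transposition, and $X^\sharp$ denotes the adjugate of $X^*$. We also put
$$\tilde k=k-\zeta,\qquad r^2=\tilde k^2+\rho^2=(k-\xi)(k-\bar\xi),\qquad \Gamma=[-i\rho_0,i\rho_0].$$

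\subsection{A Lax pair which is regular in ergoregions}
We use the linear system of Kinnersley, Chitre, Hauser and Ernst \cite{HE,KC}. Let $N=\tilde k-iG$ and $\pi_\pm=\frac12(1\pm G/\rho)$. Then $\det N=r^2$ and $N^\sharp=N$, and (\ref{H}) reads $H_\xi=2\pi_+G_\xi$, $H_{\bar\xi}=2\pi_-G_{\bar\xi}$. The Lax pair is
\begin{equation}\label{lax}
dF=WF,\qquad W=\frac i2N^{-1}dH=\frac i2\Big(\frac{H_\xi\,d\xi}{k-\xi}+\frac{H_{\bar\xi}\,d\bar\xi}{k-\bar\xi}\Big).
\end{equation}
Since $\tr dH=-2i\,d\zeta$, we have $dN=-NW-W^\sharp N$. Hence $F^\sharp NF$ is independent of $z$. Moreover, $dW-W\wedge W=N^{-1}(\frac i2dH)^\sharp\wedge W$. This vanishes because $\pi_\pm^\sharp=\pi_\mp$, so the system is compatible.

\subsection{Minkowski space and the axis}
Minkowski space has $H_0=\left(\begin{smallmatrix}-2i\zeta&1\\ \rho^2&0\end{smallmatrix}\right)$, $G_0=\re H_0$, $N_0=\tilde k-iG_0$, and the eigenfunction
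\begin{equation}\label{F0}
F_0=T\mat{1/r}001B^{-1},\qquad T=\mat10{-i\tilde k}1,\qquad B=\mat i1{-i}1 .
\end{equation}
Changing the sign of $r$ replaces $F_0$ by $F_0\sigma_1=-JF_0$, where $J=T\sigma_3T^{-1}$. For $\zeta=0$, with the same value of $r$ at $k$ and at $-k$,
\begin{equation}\label{F0sym}
N_0(k)F_0(k)=rF_0(-k)\epsilon .
\end{equation}
For a general solution, let $e(\zeta)=f(0,\zeta)$. On the axis $W=\tilde k^{-1}\left(\begin{smallmatrix}d\zeta&\frac i2de\\0&0\end{smallmatrix}\right)$, so (\ref{lax}) is solved there by
$$F_e(\zeta,k)=\mat{1/(2i\tilde k)}001\mat1{-e(\zeta)}01 .$$
For $e\equiv1$ this is $F_0$ with $r=\tilde k$.

Where $\re f>0$ we have $G=VG_0V^{-1}$ with $V=\left(\begin{smallmatrix}e^{2U}&0\\-ae^{2U}&1\end{smallmatrix}\right)$. The substitution $F=VF_0\Psi$ turns (\ref{lax}) into a system of the type used in \cite{LF,NM}, namely
\begin{equation}\label{Psi}
\Psi_\xi=\frac1{f+\bar f}\,B\mat{-\bar f_\xi}{i\lambda f_\xi}{-i\lambda\bar f_\xi}{-f_\xi}B^{-1}\Psi,\qquad\lambda=\frac r{k-\xi},
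\end{equation}
together with the same equation with $\partial_{\bar\xi}$ and $1/\lambda$ in place of $\partial_\xi$ and $\lambda$. Note that $|\lambda|=1$ for real $k$.

\subsection{Linearizable boundary conditions}
Condition ($v$) admits a constant reflection matrix in the sense of Sklyanin \cite{S}. Define
$$K(k)=c+2ikC,\qquad\Delta(k)=\nu^2-\delta k^2,\qquad\nu=\frac c{2\omega^2},\qquad\delta=\frac{\omega^2-\Omega^2}{\omega^4},$$
so that $K(-k)K(k)=\det K(k)=4\omega^4\Delta(k)$.

\begin{proposition}\label{Kprop}
Let $F(\pm k)$ be invertible solutions of (\ref{lax}) along an interval of the line $\zeta=0$.

(a) $F(-k)^{-1}K(k)F(k)$ is independent of $\rho$ for all $k$ if and only if ($v$) holds on the interval.

(b) If $G_\zeta=0$ on the interval, then $r^{-1}F(-k)^{-1}N(k)F(k)$ is independent of $\rho$.
\end{proposition}
\begin{proof}
The coefficient of $d\rho$ in $W$ is $W_1=\frac i{2r^2}(k+iG)H_\rho$, and $H_\rho$ is traceless and nonzero. Using $CGH_\rho-GH_\rho C=\tr(CG)H_\rho-\tr(CH_\rho)G$, we find
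$$K(k)W_1(k)-W_1(-k)K(k)=-\frac k{r^2}\Big[\tr(CH_\rho)(k-iG)+i\big(\tr(CG)-c\big)H_\rho\Big].$$
This proves (a). In case (b) we have $H_\rho=G_\rho$ and $GG_\rho+G_\rho G=2\rho$. Hence
$$W_1(-k)N=-\tfrac i2G_\rho-\rho r^{-2}N=r(N/r)_\rho+NW_1(k).\qedhere$$
\end{proof}

\section{The direct problem}\label{directsec}
Let $G$ be a solution of (A$'$). By ($iv$) and ($v$), $e(0)=c+ib_0$ with $b_0$ real. Multiplying out, we obtain
\begin{equation}\label{S}
F_e(0,-k)^{-1}K(k)F_e(0,k)=\epsilon S(k),\qquad
S=\mat{-1}{ib_0+2i\Omega k}{ib_0-2i\Omega k}{c^2+b_0^2-4\omega^2k^2}.
\end{equation}
We encode the axis values in the traceless involution
\begin{equation}\label{M}
\M(k)=\frac1{\re e(k)}\mat{i\im e(k)}{|e(k)|^2}{1}{-i\im e(k)},\qquad k>0,
\end{equation}
which fixes the vector $(e(k),1)^T$.

\subsection{The global relation}
For $\omega=\Omega$, the jump condition in the next proposition is that of \cite{LF,MAKNP}, and the symmetry under $k\mapsto-k$ is that of \cite{MN95}. Parts (b) and (d) will give control of the endpoints of $\Gamma$.

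\begin{proposition}\label{Mprop}
The function $\M$ extends analytically to $(\C\cup\{\infty\})\setminus\Gamma$, and:

(a) $\M(\infty)=\sigma_1$, $\M^*=-\sigma_3\M\sigma_3$ and $\M(-k)=\M(k)^T$.

(b) $\tr(S\M)=0$.

(c) $\M$ has analytic continuations $\M_+$ and $\M_-$ across the interior of $\Gamma$ from the right and from the left, and $\M_-=-S\M_+S^{-1}$.

(d) $\log\|\M(k)\|=O(|k\mp i\rho_0|^{\theta-1})$ as $k\to\pm i\rho_0$.
\end{proposition}
\begin{proof}
By ($vi$), solutions of (\ref{lax}) are continuous at the rim if $k\ne\pm i\rho_0$. Let $P(k)$ be the value at the rim obtained by integrating along the disk from the initial value $F_e(0,k)$. Then $P$ is analytic and invertible in $\C\setminus\Gamma$, and $P=(I+O(1/k))F_e(0,k)$ as $k\to\infty$. Proposition \ref{Kprop}(a) gives
\begin{equation}\label{KP}
K(k)P(k)=P(-k)\epsilon S(k).
\end{equation}

{\bf Step 1.} For real $k\neq0$, let $F$ be the solution of (\ref{lax}) in $\D_+\setminus\{(0,k)\}$ which equals $F_e$ on the part $\zeta>k$ of the axis. Write $F=VF_0\Psi$, with $r=-|k-\xi|$, near the axis and near infinity. On that part of the axis
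$$\Psi=\Psi_e(\zeta):=\mat{1/\re e}{-i\im e/\re e}01 .$$
If $k>0$, then on the part $\zeta<k$ we have $F=F_eX$ with $X$ constant, that is, $\Psi=\sigma_1\Psi_eX$. The coefficients of (\ref{Psi}) are bounded near $(0,k)$, so $\Psi$ is continuous there. Thus $X=\Psi_e(k)^{-1}\sigma_1\Psi_e(k)=\M(k)$. The value of $F$ at the rim is therefore $P(k)\M(k)$ for $k>0$, and $P(k)$ for $k<0$.

Integrating (\ref{Psi}) along large circular arcs and using ($iii$), we see that $\Psi\to I$ at infinity. By (\ref{F0sym}), the constant in Proposition \ref{Kprop}(b) is then $\epsilon$. Evaluation at the rim yields the global relation
\begin{equation}\label{global}
\epsilon\M(k)=-\frac{P(-k)^{-1}\big(k-iG(\rho_0,0)\big)P(k)}{\sqrt{k^2+\rho_0^2}},\qquad k>0 .
\end{equation}

{\bf Step 2.} With the square root continued as an odd function, the right-hand side of (\ref{global}) is analytic in $\C\setminus\Gamma$ and bounded at infinity. This gives the extension of $\M$, as well as $\epsilon\M(k)\epsilon\M(-k)=I$. Together with (\ref{M}), this proves (a). By (\ref{KP}) and (\ref{global}), $S^{-1}\M$ is conjugate to a scalar multiple of $(c-2ikC)(k-iG(\rho_0,0))$. The trace of this matrix is $2k(c-\tr(CG))=0$. Since $\M$ is traceless, (b) follows.

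{\bf Step 3.} Let $\tilde P(k)$ be the value at the rim obtained by integrating along the polygon with vertices $(0,\rho_0)$, $(\rho_0,\rho_0)$, $(\rho_0,0)$ from the initial value $F_e(\rho_0,k)$. It equals $P$ for $\re k<0$, and it is analytic and invertible near the interior of $\Gamma$. By Step 1 it equals $P\M$ for $0<k<\rho_0$. Hence, by (\ref{KP}),
$$\M_+(k)=\tilde P(k)^{-1}K(k)^{-1}\tilde P(-k)\,\epsilon S(k)$$
continues $\M$ from the right. The products $K(-k)K(k)$ and $\epsilon S(-k)\epsilon S(k)$ are the same scalar, and $\M_+^2=I$. Therefore $\M_+(-k)=\epsilon S\M_+(k)(\epsilon S)^{-1}$. Since $\M_-(k)=\epsilon\M_+(-k)\epsilon$, we obtain (c).

If $\re k\le0$ and $d=|k\mp i\rho_0|$ is small, then ($vi$) and Gronwall's inequality give
$$\log\|\tilde P(k)^{\pm1}\|\le\text{const}\cdot\Big(1+\int_0^{\rho_0}\frac{\zeta^{\theta-1}\,d\zeta}{\sqrt{\zeta^2+d^2}}\Big)=O(d^{\theta-1}).$$
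By (\ref{KP}), $P^{\pm1}$ obeys the same bound for $\re k>0$. Now (d) follows from (\ref{global}).
\end{proof}

\subsection{The spectral functions}\label{specsec}
For $\tau\in\R$ define
$$w=k^2+\tau,\qquad Q=w^2+\Delta,\qquad\alpha=\sqrt{\tau^2+\nu^2},\qquad\gamma^2=2(\alpha+\tau)-\delta,$$
so that $Q=(k^2-\alpha)^2+\gamma^2k^2$. We call $\tau$ \emph{admissible} if $\gamma^2>0$. Until section \ref{mainsec}, $\gamma$ may have either sign. For admissible $\tau$ the number $\varkappa=\sqrt{1-\gamma^2/(4\alpha)}$ lies in $(0,1)$, and $Q$ has the four simple zeros $\pm\varkappa\sqrt\alpha\pm i\gamma/2$. The function
$$\phi(k)=\frac1{\sqrt Q}\arsinh\frac w{\sqrt\Delta}$$
is even, analytic near the imaginary axis, and real on it. Every matrix $X$ with $X^2=Q$ satisfies
\begin{equation}\label{exp}
e^{\phi X}=\frac{X(X+w)}{\sqrt{Q\Delta}},\qquad e^{2\phi X}=(X+w)(X-w)^{-1}.
\end{equation}
We put
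\begin{equation}\label{IT}
p_0(k)=\frac1{2\pi}\int_{-\rho_0}^{\rho_0}\frac{\phi(it)\,dt}{k-it},\qquad
\I=\frac1{2\pi}\int_{-\rho_0}^{\rho_0}\phi(it)\,dt,\qquad
\T=\frac12\int_0^\infty\frac{dk}{\sqrt Q}=\frac{\mathbf K(\varkappa)}{2\sqrt\alpha}.
\end{equation}
Here $\mathbf K$ is the complete elliptic integral, and the last equality follows from the substitution $k=\sqrt\alpha\tan(t/2)$. Finally, let
$$n[\alpha,\beta,\gamma]=(k^2-\alpha)\sigma_3+i\beta\sigma_1+i\gamma k\epsilon,\qquad n_0=n[\alpha,0,\gamma],\qquad\gamma_*=\Omega/\omega^2 .$$
With $q=k^2+i\gamma k-\alpha$ we have $Q=qq^*$ and
\begin{equation}\label{Bconj}
B^{-1}\sigma_1B=-\sigma_3,\qquad B^{-1}n_0B=\mat0{-iq}{iq^*}0 .
\end{equation}

\subsection{The auxiliary RH problem}
Let $X(k)$ be analytic with determinant one in an annulus centered at $0$. By a \emph{factor} of $X$ we mean a matrix $Y$, analytic outside the inner circle, such that $Y(\infty)=I$ and $YX^{-1}$ extends analytically to the inside. We use two consequences of Birkhoff's factorization theorem \cite[Section 8.1]{PS}.
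\begin{itemize}
\item[(F1)] A factor is unique and has determinant one. It exists if and only if there is no nonzero row vector $v$, analytic inside, such that $vX$ extends analytically to the outside and is $O(1/k)$.
\item[(F2)] The set of $X$ which have a factor is open, and the factor depends analytically on $X$.
\end{itemize}

\begin{proposition}\label{Zprop}
Let $G$ solve (A$'$). Then $\tau=(1-|e(0)|^2)/(4\omega^2)$ is admissible. For one choice of the sign of $\gamma$, the matrix $e^{p_0n_0}$ has a factor $Z$, and
$$\M=Z\sigma_1Z^{-1},\qquad S=2\omega^2(Zn_0Z^{-1}-w).$$
\end{proposition}
\begin{proof}
By (\ref{S}), $S=2\omega^2(n-w)$ with $n=n[\frac{1+|e(0)|^2}{4\omega^2},\frac{b_0}{2\omega^2},\gamma_*]$. Since $\det S=-\det K$, we have $n^2=Q$. By Proposition \ref{Mprop}(b), $n$ anticommutes with $\M$. Note also that $n^*=\sigma_3n\sigma_3$, that $n(-k)=n(k)^T$, and that $n\ne0$ for $k\neq0$.

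{\bf Step 1: $\tau$ is admissible.} Consider the traceless matrices with real diagonal and imaginary off-diagonal entries. On this space the quadratic form $X\mapsto X^2$ has signature $(2,1)$. For $k>0$, the matrices $n$ and $i\M$ are orthogonal elements of the space, and $(i\M)^2=-1$. Hence $Q(k)>0$. Taking $k=\sqrt\alpha$ gives $\gamma^2>0$.

{\bf Step 2: $M=e^{-2p_0n}\M$ is entire.} By Proposition \ref{Mprop}(c) and (\ref{exp}), $\M_+=e^{2\phi n}\M_-$. The function $p_0$ jumps by $\phi$ across $\Gamma$, so $M$ is analytic except possibly at $\pm i\rho_0$. Also, $M^2=I$ and $Mn=-nM$. In an analytic eigenbasis of $n$ near $i\rho_0$ we therefore have $M=\left(\begin{smallmatrix}0&\psi\\1/\psi&0\end{smallmatrix}\right)$. By Proposition \ref{Mprop}(d), the harmonic function $\log|\psi|$ is $o(|k-i\rho_0|^{-1})$. Thus $\psi$ has at worst a pole or a zero at $i\rho_0$.

Now let $k=it$ with $t\downarrow\rho_0$. By their symmetries, $\M$ and $in$ belong to $\mathfrak{su}(1,1)$, where $X\mapsto X^2$ again has signature $(2,1)$. The vector $in$ converges to a vector with negative square, and $\M$ is a unit vector orthogonal to $in$. Hence $\M$ stays bounded. So does $M$, because $p_0$ is imaginary and the eigenvalues of $n$ are real. Thus $\psi$ has neither a pole nor a zero. The point $-i\rho_0$ is treated in the same way.

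{\bf Step 3: construction of $Z$.} At a zero $k_1$ of $Q$, the matrix $n$ is nilpotent and nonzero. Hence $Mn=\M n=\eta(k_1)n$ there, with $\eta(k_1)=\pm1$. The symmetries of $\M$ and $n$ give $\eta(\bar k_1)=\eta(-k_1)=-\eta(k_1)$. The two zeros with $\eta=1$ are therefore the zeros of $q$, for one choice of the sign of $\gamma$.

Analytic line bundles over $\C$ are trivial, so there is an entire matrix $E$ with $\det E=1$ and $M=E\sigma_1E^{-1}$. The matrix $B^{-1}E^{-1}nEB$ is off-diagonal. The product of its entries is $Q$, and its upper entry vanishes exactly at the zeros with $\eta=1$. After multiplying $E$ on the right by $e^{g\sigma_1}$, with a suitable entire function $g$, we have $n=En_0E^{-1}$ by (\ref{Bconj}).

The matrix $Z=e^{p_0n}E=Ee^{p_0n_0}$ conjugates $(\sigma_1,n_0)$ to $(\M,n)$. As $k\to\infty$, both $(\sigma_1,n_0/k^2)$ and $(\M,n/k^2)$ tend to $(\sigma_1,\sigma_3)$. These two matrices generate the full matrix algebra, so $Z\to\pm I$. We choose the sign of $E$ so that $Z\to I$.
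\end{proof}

The next result holds for every admissible $\tau$.

\begin{proposition}\label{odeprop}
If $|\I|=\T$, then $e^{p_0n_0}$ has no factor. If $|\I|<\T$, then $e^{sp_0n_0}$ has a factor for every $s\in[0,1]$. For $s=1$ this factor satisfies $Zn_0Z^{-1}=n[\alpha_\I,\beta_\I,\gamma_\I]$, where $\alpha_x,\beta_x,\gamma_x$ are real and
\begin{equation}\label{cn}
\gamma_x=\frac\gamma{\cn(2\sqrt\alpha\,x,\varkappa)},\qquad\gamma_x^2-2\alpha_x=2\tau-\delta,\qquad\alpha_x^2-\beta_x^2=\tau^2+\nu^2 .
\end{equation}
\end{proposition}
\begin{proof}
For $n_x=n[\alpha_x,\beta_x,\gamma_x]$, the equation $\partial_xn_x=[n_x|_{k=0}/k,\,n_x]$ reads
$$\alpha_x'=-2\beta_x\gamma_x,\qquad\beta_x'=-2\alpha_x\gamma_x,\qquad\gamma_x'=-2\beta_x .$$
We solve it with the initial value $n_0$. The last two expressions in (\ref{cn}) are first integrals. They give $(\gamma_x')^2=(\gamma_x^2-\gamma^2)(\gamma_x^2-\gamma^2+4\alpha)$, and hence the formula for $\gamma_x$. The solution exists for $|x|<\T$ and blows up at $\pm\T$.

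Let $\partial_xZ_x=k^{-1}(n_x|_{k=0})Z_x$ with $Z_0=I$. Then $Z_x(\infty)=I$ and $n_x=Z_xn_0Z_x^{-1}$. The matrix $Z_xe^{-xn_0/k}$ solves a linear equation whose coefficient is a polynomial in $k$, so it is entire. Thus $Z_x$ is the factor of $e^{xn_0/k}$. By (F2) and the blow-up, there is no factor for $x=\pm\T$.

Finally, $p_0=\I/k+O(k^{-3})$ because $\phi$ is even. Right multiplication by $e^{s(p_0-\I/k)n_0}$ therefore maps factors of $e^{s\I n_0/k}$ bijectively to factors of $e^{sp_0n_0}$.
\end{proof}

\section{The inverse problem}\label{inversesec}
Let $\tau$ be admissible. We no longer assume that a solution is given. Define
\begin{equation}\label{Lp}
L=rF_0n_0F_0^{-1}=T\mat0{-iq}{ir^2q^*}0T^{-1},\qquad
p(z,k)=\frac1{2\pi}\int_{-\rho_0}^{\rho_0}\frac{\phi(it)\,dt}{r(z,it)(k-it)}=\sum_{j\ge0}\frac{u_j(z)}{k^{j+1}} .
\end{equation}
In the integral we take $\re r(z,it)<0$, and on the disk we take the limit from $\zeta>0$. The $u_j$ are real. For $|k|>\rho_0$, the function $p$ is analytic in $z\in\D$ and continuous on $\D_+$. Bending $\Gamma$ slightly to the left shows that it is analytic in $(\rho^2,\zeta)$ up to the boundary of $\D_+$, except at the rim. The matrix $L$ is a polynomial in $k$, and
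\begin{equation}\label{NL}
JLJ=-L,\qquad N_0L=L^*N_0=r^2\,T^{-1}\diag(q^*,-q)\,T^{-1}.
\end{equation}

\subsection{The main RH problem}
For $s\in\R$, we call a point $z$ \emph{$s$-regular} if $e^{spL}$ has a factor $Y=I+Y_1/k+\cdots$, and \emph{$s$-singular} otherwise. For $s=1$ we omit the prefix. The matrix $\E=Ye^{-spL}$ is entire. We have $p(\rho,-\zeta,k)=-p^*(\rho,\zeta,-k)$ in $\D$, and the same identity holds for $L$. Hence the regular set is symmetric in $\zeta$, and
\begin{equation}\label{Ysym}
Y_1(\rho,-\zeta)=-\overline{Y_1(\rho,\zeta)} .
\end{equation}
The following proposition is a version of the dressing construction of \cite{HE}.

\begin{proposition}\label{dress}
On the $s$-regular part of $\D$, let $H=H_0-2iY_1$ and $G=\re H$. Then $G$ is traceless, $G^2=\rho^2I$, equation (\ref{H}) holds, and $YF_0$ solves (\ref{lax}). Moreover,
\begin{equation}\label{Hxi}
H_\xi=\E\big(H_{0,\xi}-2i\,u_{0,\xi}L\big)\E^{-1}\big|_{k=\xi},
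\end{equation}
and the same formula holds with $\bar\xi$ in place of $\xi$.
\end{proposition}
\begin{proof}
Here and in (\ref{Hxi}) we absorb the factor $s$ into $p$ and $u_0$. Let $F=YF_0=\E F_0e^{rpn_0}$ and $W=dF\,F^{-1}$. Differentiation under the integral gives $r^{-1}(rp)_\xi=u_{0,\xi}/(k-\xi)$. The first expression for $F$ shows that $W=\frac i{2k}dH+O(k^{-2})$. The second shows that the components of $W$ have only a simple pole, at $\xi$ and $\bar\xi$ respectively. Hence
$$W=\frac{A_+\,d\xi}{k-\xi}+\frac{A_-\,d\bar\xi}{k-\bar\xi},\qquad A_+=\tfrac i2H_\xi,\quad A_-=\tfrac i2H_{\bar\xi}.$$
The residues are given by (\ref{Hxi}), and $\tr A_\pm=\frac12$.

By (\ref{NL}), $N:=Y^*N_0Y^{-1}=\E^*N_0\E^{-1}$ is entire. Its expansion at infinity gives $N=\tilde k-iG$. Since $\det N=r^2$, the matrix $G$ is traceless and $G^2=\rho^2$. Both $N_0H_{0,\xi}$ and $N_0L$ vanish at $k=\xi$, so $A_+=\pi_+A_+$. Similarly $A_-=\pi_-A_-$, and thus $A_-^\sharp\pi_-=0$.

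The matrix $F^\sharp NF=F_0^\sharp N_0F_0$ is independent of $z$, so $dN=-NW-W^\sharp N$. Letting $k\to\infty$ gives $A_++A_-^\sharp=\frac12+iG_\xi$. It follows that $A_+\pi_-=i\pi_+G_\xi\pi_-$. On the other hand, $A_+\pi_+=(\tr A_+)\pi_+=i\rho_\xi\pi_+=i\pi_+G_\xi\pi_+$. Thus $H_\xi=2\pi_+G_\xi$. In the same way $H_{\bar\xi}=2\pi_-G_{\bar\xi}$, and these two equations are (\ref{H}).
\end{proof}

\subsection{The axis and infinity}
Suppose that $e^{p_0n_0}$ has a factor $Z=Ee^{p_0n_0}=I+Z_1/k+\cdots$. By uniqueness,
\begin{equation}\label{Zsym}
Z^*=\sigma_3Z\sigma_3,\qquad Z(-k)\epsilon=\epsilon Z(k).
\end{equation}
For $k\ge0$ (at $0$ we take the limit from the right), the involution $Z\sigma_1Z^{-1}$ therefore has imaginary diagonal and real off-diagonal entries. The off-diagonal entries cannot vanish, and they tend to $1$. So this involution has the form (\ref{M}), for a function $e$ with $\re e>0$. The matrix $R_0=\left(\begin{smallmatrix}1&0\\2i(Z_1)_{21}&1\end{smallmatrix}\right)$ is real and constant. From now on, the \emph{field associated with $\tau$} means
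\begin{equation}\label{field}
H=R_0(H_0-2iY_1)R_0^{-1},\qquad G=\re H,\qquad f=1-2i(Y_1)_{12},
\end{equation}
where $s=1$. Its Lax pair is solved for large $k$ by $F=R_0YF_0Z^{-1}$, with the branch $r\sim k$.

\begin{proposition}\label{axisprop}
(a) If $Z$ exists, then the points $(0,\zeta)$ with $\zeta>0$ are regular. At these points ($iv$) holds, $f=e$ and $F=F_e$.

(b) If $|\I|<\T$, then all points outside some bounded set are $s$-regular for all $s\in[0,1]$, and ($iii$) holds.
\end{proposition}
\begin{proof}
(a) On the axis $r=\tilde k$, and partial fractions give $rp=p_0(k)-p_0(\zeta)$. Let $\hat Y=F_eZF_0^{-1}$. Then $\hat Ye^{-pL}=F_eEe^{p_0(\zeta)n_0}F_0^{-1}$. The only possible singularity of this matrix is a simple pole of the $(12)$ entry at $k=\zeta$. The residue is proportional to $(1,-e(\zeta))Z(\zeta)(1,1)^T$, which is zero. Since $\hat Y(\infty)=R_0$, we conclude that $\hat Y=R_0Y$. This gives $F=F_e$, and the $(12)$ entry of $\hat Y$ gives $f=e$. Finally,
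$$-\tilde kF_e^*\sigma_3F_e^{-1}=\mat{\tilde k}{-i\re e}0{\tilde k}.$$
This identity, its special case $e\equiv1$, and (\ref{Zsym}) show that $N=\hat Y^*N_0\hat Y^{-1}$ equals the matrix on the right. This is ($iv$).

(b) Let $R=|\xi|$ be large, and let $Z^{(s)}$ be the factor of $e^{sp_0n_0}$. In the disk $|k|<R/2$, take the branch of $r$ used on $\Gamma$ in (\ref{Lp}). Then $p_0-rp$ is analytic in this disk. Hence $e^{spL}$ and $X=F_0Z^{(s)}F_0^{-1}$ have the same factors on the annulus $R/4<|k|<R/2$.

Let $D=\diag(R,1)$. The matrix $DF_0$ and its inverse are bounded on the annulus, so $DXD^{-1}=I+O(1/R)$ uniformly in $s$. The $z$-derivatives of $DXD^{-1}$, with $D$ held fixed, are $O(R^{-2})$. By (F2), applied in the variable $k/R$, the factor exists and $DYD^{-1}$ satisfies the same two estimates. Thus $(Y_1)_{12}=O(1/R)$ and $\nabla(Y_1)_{12}=O(R^{-2})$.
\end{proof}

\subsection{The disk and its rim}
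\begin{proposition}\label{diskprop}
Suppose that $|\I|<\T$, that $\gamma_\I=\gamma_*$, and that every point of $\D_+$ is regular. Then (\ref{field}) solves (A$'$), and $|e(0)|^2=1-4\omega^2\tau$. Condition ($vi$) holds with $\theta=\frac12$, and $\nabla G$ is bounded at the rim if and only if $\tau=\rho_0^2$.
\end{proposition}
\begin{proof}
Conditions ($i$)--($iv$) follow from (F2), (\ref{Ysym}) and Propositions \ref{dress} and \ref{axisprop}.

Since $\gamma_*^2+\delta=\omega^{-2}$, equations (\ref{cn}) give $2\omega^2(\alpha_\I+\tau)=1$ and $2\omega^2(\alpha_\I-\tau)=c^2+b_0^2$, where $b_0:=2\omega^2\beta_\I$. Hence $2\omega^2(Zn_0Z^{-1}-w)$ is the matrix $S$ displayed in (\ref{S}), and $c^2+b_0^2=1-4\omega^2\tau$.

Let $\zeta=0$ and $0<\rho<\rho_0$. We claim that $\hat K=F(-k)\,\epsilon S(k)F(k)^{-1}$ is entire. The branch $r\sim k$, cut along $[-i\rho,i\rho]$, is odd. Thus (\ref{F0sym}) becomes $F_0(-k)\epsilon=r^{-1}N_0JF_0(k)$. Using also (\ref{Zsym}) and $n_0(-k)\epsilon=-\epsilon n_0(k)$, we find
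$$\hat K=2\omega^2R_0\,\E(-k)\,X\,\E(k)^{-1}R_0^{-1},\qquad X=r^{-1}N_0J\,(L/r-w)\,e^{(p(-k)-p(k))L}.$$
The part $|t|>\rho$ of the integral (\ref{Lp}) is even in $k$, so
$$p(-k)-p(k)=\frac1\pi\int_{-\rho}^\rho\frac{\phi(it)\,dt}{\sqrt{\rho^2-t^2}\,(k-it)} .$$
Hence $X$ is analytic off the cut. Near the cut, Cauchy's formula shows that this integral equals $\phi/r+g$ with $g$ analytic. By (\ref{exp}), applied to $L/r$, we then have $X=r^{-2}N_0JL\sqrt{\Delta/Q}\,e^{gL}$. This is analytic by (\ref{NL}), which proves the claim.

By continuity, $\hat K$ is also entire for $\rho=0$, where $F=F_e$. There the residue of $\hat K_{12}$ at $k=0$ is a nonzero multiple of $c^2-(e(0)-ib_0)^2$. Since $\re e(0)>0$, we obtain $e(0)=c+ib_0$. By (\ref{S}), $\hat K=K$ for $\rho=0$.

For general $\rho$ it follows that $\hat K=P(-k)K(k)P(k)^{-1}$, where now $P=F(\rho,0,k)F(0,0,k)^{-1}=I+O(1/k)$. By Liouville's theorem, $\hat K=2ikC+K_0(\rho)$. From $\hat K(-k)\hat K(k)=\det K$ we get $K_0^2=c^2I$. Thus $\tr K_0$ takes discrete values, and continuity gives $K_0=cI$. Hence $\hat K=K$, and ($v$) follows from Proposition \ref{Kprop}(a).

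Near the rim, an integration by parts gives
$$u_{0,\xi}=-\frac{\phi(i\rho_0)}{2\pi i\,r(z,i\rho_0)}+O(1).$$
The matrices $\E^{\pm1}$ in (\ref{Hxi}) are continuous at the rim, and $L|_{k=\xi}\neq0$ there. Hence $\nabla G=O(|\xi-i\rho_0|^{-1/2})$. The gradient is bounded exactly when $\phi(i\rho_0)=0$, that is, when $\tau=\rho_0^2$.
\end{proof}

\section{Singular rings}\label{ringsec}
A singular point of the $(\rho,\zeta)$-plane represents a ring in space. We show that such a ring cannot appear or disappear in the interior of $\D$ as $s$ varies. It then suffices to examine the boundary.

\subsection{Null vectors}
By (F1), a point $z$ is $s$-singular if and only if there is a nonzero entire row vector $v$ with $ve^{spL}=O(1/k)$. We call $v$ a \emph{null vector}, and we write
$$(v_1,v_2)=vT,\qquad(a_1,a_2)=ve^{spL}T,\qquad h_v=qv_1^2+r^2q^*v_2^2 .$$
The condition at infinity reads
\begin{equation}\label{null}
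a_2=O(1/k),\qquad a_1+i\tilde ka_2=O(1/k).
\end{equation}

\begin{proposition}\label{nullprop}
If $v$ is a null vector, then $h_v$ is a polynomial of degree exactly one, which vanishes at $\xi$ or at $\bar\xi$. No point of the axis is $s$-singular. No point is both $s$-singular and $(-s)$-singular.
\end{proposition}
\begin{proof}
By (\ref{Lp}) and $p^*=p$, the expressions $h_v$ and $v_1v_1^*-r^2v_2v_2^*$ do not change when $v_j$ is replaced by $a_j$. By (\ref{null}) they are $O(k)$ and $O(1/k)$, respectively. Hence $h_v$ has degree at most one, and $v_1v_1^*=r^2v_2v_2^*$. It follows that $v_1$, and with it $h_v$, vanishes at $\xi$ or at $\bar\xi$.

If $h_v$ were identically zero, then $-r^2q^*/q$ would be the square of a meromorphic function. This is impossible, because $Q$ has four simple zeros. So $h_v$ has degree one. If $\rho=0$, its zero $k=\zeta$ would be double, so there are no null vectors on the axis.

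Suppose that $v$ and $v'$ are null vectors for $s$ and $-s$, and let $\hat v=v'J$. Then $h_{\hat v}=h_{v'}$, and $\hat ve^{spL}=v'e^{-spL}J=O(1)$. The entire function $\det(v,\hat v)$ is therefore $O(1/k)$, so $\hat v=gv$ with $g$ meromorphic. Since $g^2=h_{v'}/h_v$ is a quotient of linear polynomials, $g$ is a nonzero constant. Hence both $ve^{spL}$ and $ve^{spL}J$ are $O(1/k)$. This gives $a_2=O(k^{-2})$ and $a_1=O(1/k)$. Then $h_v$ is bounded, which is a contradiction.
\end{proof}

\subsection{Persistence of singular rings}
The next proof treats the Ernst potential near a zero as a generalized analytic function in the sense of \cite{V}. Zeros of Ernst potentials are studied from another point of view in \cite{CGMS}.

\begin{proposition}\label{persist}
Let $z_0\in\D$ be $s_0$-singular. Then every neighborhood of $z_0$ contains an $s$-singular point for all $s$ sufficiently close to $s_0$.
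\end{proposition}
\begin{proof}
By Proposition \ref{nullprop} and (F2), $e^{-spL}$ has a factor $Y'$ for $(z,s)$ near $(z_0,s_0)$. Let $H'$, $G'$ and $f'=H'_{12}$ be the corresponding fields of Proposition \ref{dress}. The matrix $Y'Je^{-spL}=Y'e^{spL}J$ is entire with determinant $-1$, and
$$Y'J=\mat{f'+O(1/k)}{O(1/k)}{-2ik+O(1)}{O(1)} .$$
If $f'=0$, then the first row of $Y'Je^{-spL}$ is a null vector for $s$. If $f'\ne0$, then row operations with polynomial coefficients turn $Y'J$ into a factor of $e^{spL}$. Thus the $s$-singular points near $z_0$ are the zeros of $f'$.

Let $s=s_0$. At $z_0$ we have $G'_{12}=\re f'=0$, so $G'_{11}=\pm\rho$. The $(12)$ entries of the identities $(G'-\rho)H'_\xi=0$ and $(G'+\rho)H'_{\bar\xi}=0$ are
$$(G'_{11}-\rho)f'_\xi=-(\re f')H'_{22,\xi},\qquad(G'_{11}+\rho)f'_{\bar\xi}=-(\re f')H'_{22,\bar\xi}.$$
Hence one of $f'_\xi$ and $f'_{\bar\xi}$ is $O(|f'|)$ near $z_0$. Since $f'$ is real analytic, there are two cases. Either $f'$ vanishes identically near $z_0$, or its lowest order Taylor term is a multiple of $(\xi-\xi_0)^j$ or of $(\bar\xi-\bar\xi_0)^j$, with $j\ge1$. In the second case, $z_0$ is an isolated zero with nonzero winding number.

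This dichotomy holds at every $s_0$-singular point of $\D$. The interior of the $s_0$-singular set is therefore closed in the connected set $\D$. It is empty, because points near the positive axis are $s_0$-regular. So the second case holds, and the zero survives small changes of $s$.
\end{proof}

\subsection{The regularity criterion}
For $\zeta=0$ and $\rho>0$, let $y^2=(k^2+\rho^2)Q(k)$ and define
\begin{equation}\label{theta}
\ell_1=\int_0^\infty\frac{dk}{|y(k)|},\qquad\ell_2=\int_\rho^\infty\frac{dt}{|y(it)|},\qquad\vartheta_s(\rho)=\frac{\ell_1-2su_0(\rho,0)}{\ell_1+\ell_2}.
\end{equation}
The following proposition is proved in appendix \ref{app}.

\begin{proposition}\label{plane}
(a) If $(\rho,0)$ is $s$-singular, then $\vartheta_s(\rho)$ is an integer.

(b) If $\rho>\rho_0$ and $\vartheta_s(\rho)\in\{0,2\}$, then $(\rho,0)$ is $s$-singular.

(c) If $0<\rho\le\rho_0$ and $0\le s\le1$, then $0<\vartheta_s(\rho)<1$.
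\end{proposition}

\begin{proposition}\label{criterion}
If $|\I|<\T$, then every point of $\D_+$ is regular. If $|\I|>\T$, then some point $(\rho,0)$ with $\rho>\rho_0$ is singular.
\end{proposition}
\begin{proof}
Let $|\I|<\T$. Consider the set of $s\in[0,1]$ for which $\D_+$ contains an $s$-singular point. This set is closed, by (F2) and Proposition \ref{axisprop}(b). By Propositions \ref{nullprop} and \ref{plane}, the singular points lie neither on the axis nor on the closed disk. Hence the set is also open, by Proposition \ref{persist} and the symmetry in $\zeta$. It does not contain $s=0$, so it is empty.

As $\rho\to\infty$ we have $\rho\ell_1\to2\T$, $\rho\ell_2\to0$ and $\rho u_0\to-\I$. Hence $\vartheta_1\to1+\I/\T$. If $|\I|>\T$, this limit lies outside $[0,2]$, whereas $0<\vartheta_1(\rho_0)<1$. So $\vartheta_1$ takes the value $0$ or $2$ at some $\rho>\rho_0$.
\end{proof}

\section{The disk solutions}\label{mainsec}
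We can now list all solutions. In this section $\gamma$ is the positive square root of $2(\alpha+\tau)-\delta$, unless stated otherwise.

\subsection{The general case}
\begin{theorem}\label{main}
Let $\rho_0>0$, $c>0$ and $0<\Omega\le\omega$. Let $\alpha,\gamma,\varkappa,\I,\T$ be the functions of $\tau$ defined in section \ref{specsec}.

(a) The map $G\mapsto\tau=(1-|f(0,0)|^2)/(4\omega^2)$ is a bijection from the set of solutions of (A$'$) onto the set of admissible $\tau$ such that
\begin{equation}\label{root}
|\I|<\T\qquad\text{and}\qquad\gamma=\frac\Omega{\omega^2}\cn\big(2\sqrt\alpha\,\I,\varkappa\big).
\end{equation}
The solution corresponding to $\tau$ is given by (\ref{field}).

(b) Problem (A$'$) has at least one solution, and only finitely many.

(c) Every solution satisfies $\nabla G=O(|\xi-i\rho_0|^{-1/2})$ at the rim, and $\nabla G$ is bounded there if and only if $\tau=\rho_0^2$. In particular, at most one solution has a bounded gradient at the rim.
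\end{theorem}
\begin{proof}
If (\ref{root}) holds, then Propositions \ref{odeprop}, \ref{criterion} and \ref{diskprop} show that (\ref{field}) is a solution, that it is mapped to $\tau$, and that it satisfies (c).

Conversely, let $G$ be a solution. Take $\tau$, the sign of $\gamma$, and $Z$ from Proposition \ref{Zprop}. By Proposition \ref{axisprop}(a), $G$ and the field (\ref{field}) have the same axis potential $e$. Near a point of the positive axis, both Ernst potentials are smooth solutions of an analytic elliptic system in $\R^3$, so they are analytic \cite{Mo}. Equation (\ref{ernst}) determines their Taylor coefficients in $\rho^2$ recursively from $e$, cf.\ \cite{HE}. Since $a=0$ on the axis, the two fields $G$ agree near that point.

Fix a large $R$. For $|\xi|<R<|k|$, let $F$ be the solution of the Lax pair of the given $G$ which equals $F_e$ on the axis, and put $Y=R_0^{-1}FZF_0^{-1}$. As $k\to\infty$, both $F$ and $F_0$ equal $I+O(1/k)$ times their values at a point of the axis. Hence $Y$ is analytic at infinity and $Y(\infty)=I$.

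The negative Laurent coefficients of $Ye^{-pL}$ vanish on the open set where the two fields agree. They are continuous in $z$, and they are real analytic in the interior of $\D_+$, because $G$ is real analytic there \cite{Mo}. Hence they vanish identically. Thus every point of $\D_+$ is regular, and $G$ is the field (\ref{field}).

Propositions \ref{criterion} and \ref{odeprop} now give $|\I|<\T$. Comparing Propositions \ref{Zprop} and \ref{odeprop}, we find $\gamma_\I=\gamma_*$. This forces $\gamma>0$ and yields (\ref{root}). Parts (a) and (c) are proved.

To prove (b), we use $\gamma\in(0,\infty)$ as the parameter; it is an increasing analytic function of the admissible $\tau$. By the differential equation for $\gamma_x$, condition (\ref{root}) is equivalent to
\begin{equation}\label{Theta}
0<\gamma\le\gamma_*,\qquad|\I|=\Theta:=\int_0^{\sqrt{\gamma_*^2-\gamma^2}}\frac{dt}{\sqrt{(t^2+\gamma^2)(t^2+4\alpha)}} .
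\end{equation}
The same integral over $(0,\infty)$ equals $\T$. At $\gamma=\gamma_*$ we have $\Theta=0\le|\I|$.

Now let $\gamma\to0$. If $\delta>0$, then $\tau$ and $\I$ remain bounded, while $\Theta\to\infty$. If $\delta=0$, then $\alpha\to\infty$ and $\I=O(\alpha^{-1}\log\alpha)$, while $\sqrt\alpha\,\Theta$ is bounded away from zero. In both cases $\Theta>|\I|$ for small $\gamma$, so (\ref{Theta}) has a root. The function $\Theta^2-\I^2$ is real analytic on $(0,\gamma_*]$, including at the right endpoint. Hence the number of roots is finite.
\end{proof}

\subsection{The rigidly rotating disk}
\begin{theorem}\label{rigid}
Let $\omega=\Omega$, so that (A$'$) is problem (A), and let $\mu=2\Omega^2\rho_0^2/c$. There are numbers $\mu_0,\mu_1>0$ and a decreasing bijection $c_0:(0,\mu_0)\to(0,1)$ with the following properties.

(a) A solution with bounded gradient at the rim exists if and only if $\mu<\mu_0$ and $c=c_0(\mu)$, and it is then the only such solution. Thus for given $\rho_0$ and $c$, exactly one $\Omega>0$ admits such a solution if $c<1$, and none does if $c\ge1$.

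(b) If $\mu<\mu_1$, then (A) has exactly one solution, for every $c>0$.

(c) For each $\mu\ge\mu_0$ and all sufficiently small $c$, problem (A) has at least three solutions.

(d) If $\mu<\mu_0$ is sufficiently close to $\mu_0$ and $c=c_0(\mu)$, then (A) has a solution other than the one in (a).
\end{theorem}
\begin{proof}
We rescale lengths so that $\nu=1$. Then $\delta=0$, $\rho_0^2=\mu$ and $\gamma_*^2=2/c$. Every $\tau$ is admissible, and
$$\gamma^2=2(\alpha+\tau),\qquad\varkappa^2=\frac{\alpha-\tau}{2\alpha},\qquad\I=\frac1\pi\int_0^{\sqrt\mu}\frac{\arsinh(\tau-t^2)}{\sqrt{1+(\tau-t^2)^2}}\,dt .$$

(a) By Theorem \ref{main}(c), we must take $\tau=\mu$. Then
\begin{align*}
\sqrt{\mu+\mu^{-1}}\;\I&=\frac1\pi\int_0^1\arsinh\big(\mu(1-t^2)\big)\sqrt{\frac{1+\mu^2}{1+\mu^2(1-t^2)^2}}\,dt,\\
\sqrt{\mu+\mu^{-1}}\;\T&=\frac12\int_0^\infty\sqrt{\frac{1+\mu^2}{1+\mu^2(1+t^2)^2}}\,dt .
\end{align*}
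The first expression increases from $0$ to $\infty$ with $\mu$, and the second decreases. Hence $\I/\T$ increases from $0$ to $\infty$. Let $\mu_0$ be the point where it equals $1$.

For $\mu<\mu_0$, condition (\ref{root}) can be written in terms of Jacobi theta functions with the nome $\mathsf q$ of $\varkappa$:
$$c=c_0(\mu):=\frac{\varkappa}{\sqrt{1-\varkappa^2}}\cn^2(2\sqrt\alpha\,\I,\varkappa)=\frac{\theta_2(v,\mathsf q)^2}{\theta_4(v,\mathsf q)^2},\qquad v=\frac{\pi\I}{2\T}.$$
As $\mu$ runs from $0$ to $\mu_0$, the argument $v$ increases from $0$ to $\pi/2$, and $\mathsf q$ decreases from $e^{-\pi}$. The quotient $\theta_2/\theta_4$ is a positive multiple of $\cn$, so it decreases with $v$. It increases with $\mathsf q$, because the product formulas give
$$\mathsf q\,\partial_{\mathsf q}\log\frac{\theta_2}{\theta_4}\ge\frac14-\sum_{j\ge1}\frac{2j\mathsf q^j}{1-\mathsf q^j}\ge\frac14-\frac{2\mathsf q}{(1-\mathsf q)^3}>0 .$$
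Thus $c_0$ decreases strictly from $1$ to $0$.

(b) Let $x=2\sqrt\alpha\,\I$ and $\mu\le1$. Uniformly in $\tau\in\R$ we have $x=O(\sqrt\mu)$, $\partial_\tau x=O(\sqrt\mu/\alpha)$ and $\partial_\tau\varkappa^2=O(1/\alpha)$. The function $\cn$ is analytic in $(x,\varkappa^2)$ near $\{0\}\times[0,1]$, and it equals $1$ for $x=0$. Hence, for small $\mu$,
$$\partial_\tau\log\frac{\gamma}{\cn(x,\varkappa)}=\frac{1+O(\sqrt\mu)}{2\alpha}>0 .$$
So (\ref{root}) has at most one root, and it has one by Theorem \ref{main}(b).

(c) Consider $g(\tau)=\Theta-|\I|$ on $(-\infty,\tau_*]$, where $\tau_*$ corresponds to $\gamma=\gamma_*$. We know that $g>0$ near $-\infty$ and that $g(\tau_*)\le0$. As $\tau\to+\infty$ we have $\I=O(\alpha^{-1}\log\alpha)$ and $\T\ge\pi/(4\sqrt\alpha)$. We may therefore fix $\tau_1>\mu$ at which $|\I|<\T$.

As $c\to0$, we have $\tau_*\to\infty$ and $\Theta(\tau_1)\to\T(\tau_1)$. So $g(\tau_1)>0$ for small $c$. At $\tau=\mu$ we have $g<\T-\I\le0$, because $\mu\ge\mu_0$. Thus $g$ has a zero in each of the intervals $(-\infty,\mu)$, $(\mu,\tau_1)$ and $(\tau_1,\tau_*]$.

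(d) Fix $\tau_1$ as in (c) for $\mu=\mu_0$. Since $c_0(\mu)\to0$ as $\mu\uparrow\mu_0$, we have $g(\tau_1)>0$ for $\mu$ close to $\mu_0$. So $g$ has a zero in $(\tau_1,\tau_*]$, in addition to the zero $\tau=\mu$.
\end{proof}

\begin{remark}
1. By (\ref{jacobi}) below, the solution in Theorem \ref{rigid}(a) is the Neugebauer-Meinel disk, and $\mu_0$ is the constant $4.62966\ldots$ of \cite{NKM}. For $\omega>\Omega$, Theorem \ref{main}(c) is a uniqueness theorem for the Klein-Richter disks.

2. Theorem \ref{rigid}(c) shows that the boundary data do not in general determine the number $b_0$ in the jump matrix of \cite{LF}. Part (d) shows that a condition at the rim is needed to single out the Neugebauer-Meinel disk.

3. The solutions with $\tau\ne\rho_0^2$ have a continuous metric $G$ with a singular gradient at the rim. We do not claim that they describe pure dust. Configurations with horizons, or without equatorial symmetry, are not covered by the theorems.
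\end{remark}

\appendix
\section{Abelian integrals}\label{app}
Let $\Sigma$ be the curve $y^2=r^2Q$. We assume that it is smooth, which is always the case for $\zeta=0$ and $\rho>0$. Let $\infty^\pm$ be the points where $y\sim\pm k^3$. Let $\mathcal L$ be the period lattice of $\mathbf v=(dk/y,\ k\,dk/y)$, and let $\mathfrak A$ be the Abel map.

We use Abel's theorem in its form for Baker-Akhiezer functions, cf.\ \cite{BBEIM}. Let $\mathfrak D$ be a divisor of degree zero. Consider functions $\chi$ which are meromorphic on $\Sigma\setminus\{\infty^\pm\}$ and for which $\chi e^{spy}$ is meromorphic at $\infty^\pm$. The orders of $\chi$ at $\infty^\pm$ are defined as those of $\chi e^{spy}$. Such a function with divisor $\mathfrak D$ exists if and only if
\begin{equation}\label{abel}
\mathfrak A(\mathfrak D)\equiv2s(u_0,u_1)\pmod{\mathcal L}.
\end{equation}
This is the bilinear relation for $d\log\chi$ and $\mathbf v$. The right-hand side arises because $py\,\mathbf v$ has residue $-(u_0,u_1)$ at each of $\infty^\pm$.

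\begin{proof}[Proof of Proposition \ref{plane}]
{\bf Step 1.} Let $k_1,k_2$ be the zeros of $q$. To a null vector $v$ we associate the function $\chi=-iqv_1+yv_2$ on $\Sigma$. Since $(-iq,y)^T$ is an eigenvector of $T^{-1}LT$ with eigenvalue $y$,
\begin{equation}\label{chi}
\chi e^{spy}=-iq(a_1+i\tilde ka_2)+(y-\tilde kq)a_2,\qquad\chi(k,y)\chi(k,-y)=-qh_v .
\end{equation}
Thus (\ref{null}) says exactly that $\chi e^{spy}$ is $O(k)$ at $\infty^+$ and $O(k^2)$ at $\infty^-$. By Proposition \ref{nullprop}, the divisor of $\chi$ is
$$\mathfrak D=k_1+k_2+P-\infty^+-2\infty^-,\qquad P\in\{i\rho,-i\rho\}.$$
Conversely, a function with such a divisor has the form $-iqv_1+yv_2$ with entire $v_j$, and it defines a null vector.

{\bf Step 2.} We compute $\mathfrak A(\mathfrak D)$. The points $k_1,k_2$ lie on the same side of the real axis. Let $P'$ be the one of $\pm i\rho$ on that side, and let $P''$ be the other. We cut that half-plane along the imaginary axis from $P'$ to infinity, and along a disjoint arc from $k_1$ to $k_2$. Deforming the real line, on which we take $y>0$, onto the cuts gives
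$$(\ell_1,0)=\mathbf h+\mathbf j,\qquad\mathbf h=\int_{k_1}^{k_2}\mathbf v,\qquad\mathbf j=\int_{P'}^{\infty^+}\mathbf v,$$
where $\mathbf h$ is taken on the appropriate sheet. Along the imaginary axis we find $\re\mathbf j=(-\ell_2,0)$. Hence $\re\mathbf h=(\ell_1+\ell_2,0)$.

We base the Abel map at $P'$. Then the branch points are mapped to half-periods, and $\mathfrak A(\infty^-)\equiv-\mathfrak A(\infty^+)$. The images of the six branch points add up to zero, so $\mathfrak A(P'')\equiv-\mathbf h-\bar{\mathbf h}$. Therefore
$$\mathfrak A(\mathfrak D)\equiv(\ell_1,0)\quad\text{if }P=P',\qquad\mathfrak A(\mathfrak D)\equiv\big(\ell_1-2(\ell_1+\ell_2),0\big)\quad\text{if }P=P''.$$
Since $u_1(\rho,0)=0$ for $\rho>\rho_0$, part (b) follows from (\ref{abel}).

{\bf Step 3.} For (a), it remains to show that the real parts of the periods of $dk/y$ lie in $(\ell_1+\ell_2)\mathbb Z$. Each open quadrant of the $k$-plane contains one branch point, so its preimage in $\Sigma$ is a disk. Every cycle can therefore be deformed into the graph lying over the real and imaginary axes.

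The edges over $[-i\rho,i\rho]$ give imaginary contributions. Every other edge ends at one of $\infty^\pm$. The integral towards $\infty^\pm$ is $\pm\ell_1$ along a real edge, and $\mp\ell_2$ along an imaginary edge. Each passage through $\infty^\pm$ thus contributes $0$ or $\pm(\ell_1+\ell_2)$.

{\bf Step 4.} To prove (c), we evaluate $u_0$ on the disk. The function
$$g(x)=\frac{\arsinh x-i\pi/2}{\sqrt{1+x^2}}$$
extends analytically from the real axis to the upper half-plane, since $g(i\cos t)=-it/\sin t$ is even in $t$. It is imaginary on the positive imaginary axis.

Let $k_0=\nu/\sqrt\delta$, with $k_0=\infty$ if $\delta=0$. We claim that $x=w/\sqrt\Delta$ maps the first quadrant of the $k$-plane into the upper half-plane. This is clear if $\delta=0$. If $\delta>0$, then $x=w(k_0)/\sqrt\Delta-\sqrt\Delta/\delta$, and $\sqrt\Delta$ lies in the fourth quadrant. Moreover $w(k_0)=\tau+\nu^2/\delta>(\alpha+\tau)/2>0$ by admissibility. This proves the claim.

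Hence $\tilde\phi=g(w/\sqrt\Delta)/\sqrt\Delta$ is analytic in the first quadrant. It has at most a logarithmic singularity at $k_0$, and it is $O(k^{-2}\log k)$ at infinity. It equals $\phi-i\pi/(2\sqrt Q)$ on $(0,k_0)$ and on the imaginary axis, and it is real on $(k_0,\infty)$. We integrate $\tilde\phi\,dk/\sqrt{k^2+\rho^2}$ around the quadrant and take the imaginary part. For $0<\rho\le\rho_0$ this gives
$$-2u_0(\rho,0)=\frac2\pi\int_0^\rho\frac{\phi(it)\,dt}{\sqrt{\rho^2-t^2}}=\ell_2-\int_0^{k_0}\frac{dk}{|y|}.$$
The last integral lies in $(0,\ell_1]$, so $0<\vartheta_1<1$. We also have $0<\vartheta_0<1$, and $\vartheta_s$ is affine in $s$. This proves (c).
\end{proof}

Finally, we express (\ref{field}) in terms of Abelian integrals, at a generic point $z$. Let $\chi$ be associated as above with the first row of $\E$, for $s=1$. By (\ref{chi}), $\chi e^{py}\sim-ik^2$ at $\infty^+$ and $\chi e^{py}\sim-ifk^2$ at $\infty^-$. Thus $\chi$ has two zeros $P_1,P_2$ besides $k_1,k_2$. By (\ref{abel}), the paths can be chosen so that the first two of the equations
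\begin{equation}\label{jacobi}
\sum_{j=1}^2\int_{k_j}^{P_j}\frac{dk}y=2u_0,\qquad\sum_{j=1}^2\int_{k_j}^{P_j}\frac{k\,dk}y=2u_1,\qquad f=\exp\Big(\sum_{j=1}^2\int_{k_j}^{P_j}\frac{k^2dk}y-2u_2\Big)
\end{equation}
hold. Then
$$\frac{\chi(k,y)}{\chi(k,-y)}=\exp\Big(y\sum_{j=1}^2\int_{k_j}^{P_j}\frac{dk'}{y(k')(k'-k)}\Big),$$
because the two sides have the same divisor, the same essential singularities, and the same value at $k=\xi$. Comparing them at $\infty^+$ gives the third equation. For $\tau=\rho_0^2$, equations (\ref{jacobi}) are the formulas of Neugebauer and Meinel \cite[Eqs.~(2.38)--(2.42)]{NKM} if $\omega=\Omega$, and those of Klein and Richter \cite{K,KR} if $\omega>\Omega$.

\begin{thebibliography}{99}
\small
\bibitem{AKMN} M. Ansorg, A. Kleinw\"achter, R. Meinel and G. Neugebauer, Dirichlet boundary value problems of the Ernst equation, {\it Phys. Rev. D} {\bf 65} (2002), 044006.

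\bibitem{BW} J. M. Bardeen and R. V. Wagoner, Relativistic disks. I. Uniform rotation, {\it Astrophys. J.} {\bf 167} (1971), 359.

\bibitem{BBEIM} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev, {\it Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem{CGMS} P. T. Chru\'sciel, G.-M. Greuel, R. Meinel and S. J. Szybka, The Ernst equation and ergosurfaces, {\it Class. Quantum Grav.} {\bf 23} (2006), 4399.

\bibitem{F} A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, {\it Proc. Roy. Soc. London A} {\bf 453} (1997), 1411.

\bibitem{HE} I. Hauser and F. J. Ernst, A homogeneous Hilbert problem for the Kinnersley-Chitre transformations, {\it J. Math. Phys.} {\bf 21} (1980), 1126; Proof of a Geroch conjecture, {\it J. Math. Phys.} {\bf 22} (1981), 1051.

\bibitem{KC} W. Kinnersley and D. M. Chitre, Symmetries of the stationary Einstein-Maxwell field equations. III, {\it J. Math. Phys.} {\bf 19} (1978), 1926.

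\bibitem{K} C. Klein, Exact relativistic treatment of stationary counter-rotating dust disks I: Boundary value problems and solutions, {\it Phys. Rev. D} {\bf 63} (2001), 064033. Numbering as in arXiv:gr-qc/0102083.

\bibitem{KR} C. Klein and O. Richter, Exact relativistic gravitational field of a stationary counterrotating dust disk, {\it Phys. Rev. Lett.} {\bf 83} (1999), 2884.

\bibitem{Kor} D. A. Korotkin, Finite-gap solutions of the stationary axisymmetric Einstein equation in vacuum, {\it Theoret. and Math. Phys.} {\bf 77} (1988), 1018.

\bibitem{L} J. Lenells, Boundary value problems for the stationary axisymmetric Einstein equations: a disk rotating around a black hole, {\it Comm. Math. Phys.} {\bf 304} (2011), 585.

\bibitem{LF} J. Lenells and A. S. Fokas, Boundary value problems for the stationary axisymmetric Einstein equations: a rotating disk, {\it Nonlinearity} {\bf 24} (2011), 177; arXiv:0911.1898.

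\bibitem{LP} J. Lenells and L. Pei, Exact solution of a Neumann boundary value problem for the stationary axisymmetric Einstein equations, {\it J. Nonlinear Sci.} {\bf 29} (2019), 1621.

\bibitem{MAKNP} R. Meinel, M. Ansorg, A. Kleinw\"achter, G. Neugebauer and D. Petroff, {\it Relativistic Figures of Equilibrium}, Cambridge University Press, 2008.

\bibitem{MN95} R. Meinel and G. Neugebauer, Asymptotically flat solutions to the Ernst equation with reflection symmetry, {\it Class. Quantum Grav.} {\bf 12} (1995), 2045.

\bibitem{MN96} R. Meinel and G. Neugebauer, Solutions of Einstein's field equations related to Jacobi's inversion problem, {\it Phys. Lett. A} {\bf 210} (1996), 160.

\bibitem{Mo} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I, {\it Amer. J. Math.} {\bf 80} (1958), 198.

\bibitem{NKM} G. Neugebauer, A. Kleinw\"achter and R. Meinel, Relativistically rotating dust, {\it Helv. Phys. Acta} {\bf 69} (1996), 472; arXiv:gr-qc/0301107.

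\bibitem{NM} G. Neugebauer and R. Meinel, {\it Astrophys. J.} {\bf 414} (1993), L97; {\it Phys. Rev. Lett.} {\bf 73} (1994), 2166; {\it Phys. Rev. Lett.} {\bf 75} (1995), 3046.

\bibitem{PS} A. Pressley and G. Segal, {\it Loop Groups}, Oxford University Press, 1986.

\bibitem{S} E. K. Sklyanin, Boundary conditions for integrable equations, {\it Funct. Anal. Appl.} {\bf 21} (1987), 164.

\bibitem{V} I. N. Vekua, {\it Generalized Analytic Functions}, Pergamon Press, 1962.
\end{thebibliography}

\end{document}
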